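# The sharp range of the norm formula for generalized Hilbert matrices on Bergman spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellavita, Daskalogiannis, Miihkinen, Norrbo, Stylogiannis and Virtanen computed the norm of the generalized Hilbert matrix $\Gamma_\mu$ on $A^p$ for $p\ge4$. We show that their formula holds for every measure $\mu$ if and only if $p\ge7/2$. On the weighted space $A^p_\alpha$, $\alpha>-1$, the exact threshold is $(3\alpha+7)/2$. We also characterize boundedness for all $p\ge1$ and $\alpha>-1$. For measures with nondecreasing density, we prove the formula for all $p>\alpha+2$ when $-1<\alpha\le2$. This proves Karapetrović's conjecture on the Hilbert matrix for these weights.

## 1. Introduction

Throughout, $\alpha>-1$ and $1\le p<\infty$. The Bergman space $A^p_\alpha$ of the unit disc $\mathbb D$ has norm
$$\|f\|^p=\int_{\mathbb D}|f|^p\,dA_\alpha,\qquad dA_\alpha=(\alpha+1)(1-|z|^2)^\alpha dA,$$
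where $dA$ is normalized area. We write
$$\beta=\alpha+1,\qquad \gamma=\alpha+2,\qquad \sigma=\gamma/p,\qquad \kappa=2\gamma-p.$$

Let $\mu$ be a finite positive Borel measure on $[0,1)$. The matrix with entries $\binom{n+k}{k}\int t^k(1-t)^n\,d\mu(t)$ acts on polynomials by
$$\Gamma_\mu f=\int T_tf\,d\mu(t),\qquad T_tf(z)=\frac{f(\varphi_t(z))}{1-(1-t)z},\qquad \varphi_t(z)=\frac{t}{1-(1-t)z}.$$
Lebesgue measure gives the Hilbert matrix $H$, for which this representation is due to Diamantopoulos and Siskakis [7]. Let $\|\Gamma_\mu\|\in[0,\infty]$ be the operator norm on the polynomials, which are dense in $A^p_\alpha$. We study the formula
$$\|\Gamma_\mu\|=\int\Theta\,d\mu,\qquad \Theta(t)=t^{\sigma-1}(1-t)^{-\sigma},\tag{1}$$
where $\Theta(0)\in\{0,1,\infty\}$ is the limiting value.

### Previous results

For $\alpha=0$, the main theorem of [1] characterizes the boundedness of $\Gamma_\mu$ and proves (1) for every $\mu$ when $p\ge4$. I know of no better result for general measures. For $d\mu=(1-t)^b\,dt$, $b\ge0$, Li, Li, Pan, Wulan and Zhou [11] proved (1) when $p\ge2(\alpha+2)$, with further results under additional restrictions.

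For $H$ and $p>\alpha+2$, formula (1) reads $\|H\|=\pi/\sin\pi\sigma$. This was conjectured by Karapetrović [10]. It is known in the following explicit ranges:

* $\alpha=0$ [3, 6, 8];
* $\alpha=1$; $0<\alpha\le1/47$; and $-1<\alpha<0$ with $p\ge2(\alpha+2)$ (Dai [5]);
* $0\le\alpha\le\big(6p^3-29p^2+17p-2+2p\sqrt{6p^2-11p+4}\big)/(3p-1)^2$ (Bao, Tian and Wulan [2], who also survey the earlier ranges);
* $p\in\{2,4,6,8,10\}$, and even $p$ with $\sigma\le p/(2p-2)$ (Wulan, Zhou and Zhu [12]).

It is also shown in [12] that the conjecture fails for certain very large $p$ and $\alpha$.

### New results

**Theorem 1.** *Formula (1) holds for every $\mu$ if and only if*
$$p\ge\frac{3\alpha+7}{2}.$$
*For smaller $p$, put $t_*=1-\dfrac{\alpha+1}{2(2\alpha+4-p)}\in(0,1)$. Then (1) holds for every $\mu$ carried by $[t_*,1)$. Each $t\in(0,t_*)$ has a neighbourhood such that (1) fails for every nonzero $\mu$ carried by that neighbourhood.*

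On $A^p$, the range $p\ge4$ of [1] thus extends to $p\ge7/2$ and no further, even for smooth densities.

**Theorem 2.** *With constants depending only on $p$ and $\alpha$,*
$$\|\Gamma_\mu\|\asymp\begin{cases}\displaystyle\int\Theta\,d\mu,&p>\alpha+2,\\[2mm] \displaystyle\int\frac{d\mu(t)}{1-t}+\Big(\int_0^1\mu([0,r])^p\,\frac{dr}r\Big)^{1/p},&p=\alpha+2,\\[2mm] \displaystyle\int(1-t)^{-\sigma}\,d\mu(t),&p<\alpha+2.\end{cases}$$

**Theorem 3.** *Let $p>\alpha+2$ and $d\mu=g(t)\,dt$, where $g\ge0$ is nondecreasing. Then (1) holds, and in particular $\|H\|=\pi/\sin\frac{(\alpha+2)\pi}{p}$, in each of the following cases:*

*(a) $-1<\alpha\le2$;*

*(b) $\alpha>2$ and $p\ge2\alpha+5-\frac12\big(\sqrt{\alpha+1}+\sqrt\sigma\big)^2$.*

For $\alpha>2$, the conclusion therefore holds whenever
$$p\ge\tfrac32\alpha+\tfrac{21}5-\sqrt{3(\alpha+1)/5}.$$
To see this, use (b) if $\sigma\ge3/5$ and Theorem 1 otherwise. For these $\alpha$, the condition in [2] forces $p\ge\frac32\alpha+3$ (bound its square root by $5p/2$), so our range is strictly larger. Our results contain all the ranges listed above for $H$, apart from some cases with $p\in\{6,8,10\}$ and $\alpha>2$. We do not determine $\|H\|$ for all parameters.

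The main idea is to join $\|f\|^p$ to $\|T_tf\|^p/\Theta(t)^p$ by a family of integrals of log-subharmonic functions. A Hardy inequality controls the derivative along this family, and its best constant determines the threshold.

## 2. Preliminaries

### The lower bound

We adapt the test function argument of [1].

**Lemma 4.** *For every $\mu$, $\|\Gamma_\mu\|\ge\int\Theta\,d\mu$.*

*Proof.* Assume that $\Gamma_\mu$ is bounded, and extend it to $A^p_\alpha$. If $\sigma\le1$, then $\mu(\{0\})=0$. Indeed, $\operatorname{Re}\Gamma_\mu1\ge\mu(\{0\})\operatorname{Re}\frac1{1-z}$, and $\operatorname{Re}\frac1{1-z}\notin L^p(dA_\alpha)$.

Let $f_a=(1-z)^{-a}$, $0<a<\sigma$. The integral formula for $\Gamma_\mu$ holds for the dilates $f_a(rz)$, which tend to $f_a$ in norm. Evaluating at $0$ and letting $r\uparrow1$ gives $\int(1-t)^{-a}d\mu<\infty$. Since $1-|\varphi_t(z)|\ge(1-t)(1-|z|)$, dominated convergence gives
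$$\Gamma_\mu f_a=\Lambda_af_a,\qquad \Lambda_a(z)=\int(1-t)^{-a}(1-(1-t)z)^{a-1}\,d\mu(t).$$

As $a\uparrow\sigma$ and $z\to1$, the integrand tends to $\Theta(t)$ for $\mu$-almost every $t$. Its real part is positive if $\sigma\le1$. If $\sigma>1$ and $a>1$, the integrand is uniformly bounded for $t\le1/2$, and it has positive real part for all $t>1/2$ once $z$ is near $1$. Fatou's lemma therefore gives
$$\liminf_{a\uparrow\sigma,\ z\to1}\operatorname{Re}\Lambda_a(z)\ge\int\Theta\,d\mu.$$
Finally, $\|f_a\|\to\infty$, so the probability measures $|f_a|^p\,dA_\alpha/\|f_a\|^p$ concentrate at $1$. The lemma follows. ∎

### A half-plane model

Put $\zeta=x+iy=\frac{1+z}{1-z}$ and $\Pi=\{x>0\}$. Integrals without a differential are taken over $\Pi$, or the indicated subset, with respect to $dx\,dy$. For $V\ge0$, $b\ge0$ and $h>1$, define
$$L_V(b)=\int_{x>b}(x-b)^\alpha V,\qquad J_V(h)=\int_{x>h}(x-h)^\alpha\Big|\frac{\zeta+1}{\zeta-1}\Big|^\kappa V.$$
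For $f$ analytic in $\mathbb D$, let
$$V_f(\zeta)=\frac{\beta4^\beta}{\pi}\,|f(z)|^p\,|\zeta+1|^{-2\gamma}.$$
Then, for $0<t<1$,
$$\|f\|^p=L_{V_f}(0),\qquad \|T_tf\|^p=\Theta(t)^pJ_{V_f}(h),\qquad h=\frac1{1-t}.\tag{2}$$

The first identity follows from $1-|z|^2=4x/|\zeta+1|^2$ and $|dz/d\zeta|=2/|\zeta+1|^2$. For the second, put $\lambda=t/(1-t)$. The map $\varphi_t$ becomes $\zeta\mapsto\zeta'=\lambda\zeta+h$, and
$$\zeta+1=\frac{\zeta'-1}{\lambda},\qquad \frac1{1-(1-t)z}=\frac1t\,\frac{\zeta'-1}{\zeta'+1}.$$
Changing variables to $\zeta'$ gives $J_{V_f}(h)$ multiplied by $t^{-p}\lambda^\gamma=\Theta(t)^p$.

Let $\mathcal V$ be the class of smooth positive functions $V$ on $\{x\ge0\}$ such that
$$\Delta\log V\ge0,\qquad |\nabla^jV|\le C_V(1+|\zeta|)^{-2\gamma-j}\quad(j=0,1,2).$$
This class is preserved by the substitutions $\zeta\mapsto R\zeta+w$, where $R>0$ and $\operatorname{Re}w\ge0$. It is also preserved by multiplication by $|(\zeta+a)/(\zeta+b)|^s$, where $a,b>0$ and $s\in\mathbb R$.

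If $f$ is a polynomial, replacing $|f|^p$ by $(|f|^2+\eta)^{p/2}$ gives members of $\mathcal V$ that decrease to $V_f$ as $\eta\downarrow0$. It therefore suffices to prove our upper bounds for $V\in\mathcal V$.

For such $V$ we have $\Delta V\ge|\nabla V|^2/V\ge0$. Differentiating $L_V(b)=\int x^\alpha V(\zeta+b)$ and integrating by parts gives
$$N_V(b):=-L_V'(b)=-\int_{x>b}(x-b)^\alpha\partial_xV=\frac1\beta\int_{x>b}(x-b)^\beta\Delta V.\tag{3}$$
Thus $N_V\ge0$, and both $L_V$ and $N_V$ are nonincreasing. Applying this to translates of $|(\zeta+1)/(\zeta-1)|^\kappa V$ shows that $J_V$ is nonincreasing on $(1,\infty)$.

## 3. Proof of Theorem 1

**Lemma 5.** *For $V\in\mathcal V$ and $d>0$,*
$$-\int x^\alpha\partial_xV\ \ge\ \beta\int x^\alpha V\operatorname{Re}\frac1{\zeta+d}.$$

*Proof.* We use the classical vector field proof of Hardy's inequality. Let $X=\beta\nabla\log|\zeta+d|$, so that $\operatorname{div}X=0$. Then
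$$\Delta V\ge|\nabla V|^2/V\ge-2X\cdot\nabla V-|X|^2V.$$
Multiply by $x^\beta$ and integrate by parts. The boundary terms vanish because $\beta>0$ and $V$ decays. We obtain
$$\int x^\beta\Delta V\ge\int\big(2\operatorname{div}(x^\beta X)-x^\beta|X|^2\big)V=\beta^2\int x^\alpha\frac{x+2d}{|\zeta+d|^2}\,V.$$
Now use $x+2d\ge x+d$ and (3). ∎

**Proposition 6.** *If $h>1$ and $2\kappa\le\beta h$, then $J_V(h)\le L_V(0)$ for every $V\in\mathcal V$.*

*Proof.* For $0\le\theta\le1$, put $d_\theta=\theta h+1-2\theta\ge\min(1,h-1)>0$ and
$$V_\theta(\zeta)=V(\zeta+\theta h)\Big|\frac{\zeta+\theta h+1}{\zeta+d_\theta}\Big|^\kappa.$$
These functions belong to $\mathcal V$, with bounds uniform in $\theta$. The integral $\int x^\alpha V_\theta$ equals $L_V(0)$ at $\theta=0$ and $J_V(h)$ at $\theta=1$. Moreover,
$$\partial_\theta V_\theta=h\,\partial_xV_\theta+2\kappa V_\theta\operatorname{Re}\frac1{\zeta+d_\theta}.$$
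By Lemma 5,
$$\frac d{d\theta}\int x^\alpha V_\theta\le(2\kappa-\beta h)\int x^\alpha V_\theta\operatorname{Re}\frac1{\zeta+d_\theta}\le0.\qquad∎$$

**Proposition 7.** *If $h>1$ and $2\kappa>\beta h$, then $J_{V_f}(h)>\|f\|^p$ for some $f\in A^p_\alpha$.*

*Proof.* For $\eta,\rho>0$, put
$$U(\zeta)=|\zeta+\eta|^{-\beta}|\zeta+1|^{\beta-2\gamma},\qquad V(\zeta)=\rho^\gamma U(\rho\zeta).$$
Since $\log V$ is harmonic, $V=V_f$ for a zero-free analytic function $f$. By scaling, $\|f\|^p=\int x^\alpha U<\infty$ and
$$J_V(h)=\int x^\alpha U(\zeta+\rho h)\Big|1+\frac{2\rho}{\zeta+\rho(h-1)}\Big|^\kappa.$$
As $\kappa>0$, the last factor is $1$ plus a nonnegative remainder. Apply dominated convergence to the contribution of $1$, and Fatou's lemma to that of the remainder. This gives
$$\liminf_{\rho\downarrow0}\frac{J_V(h)-\|f\|^p}{\rho}\ge h\int x^\alpha\partial_xU+2\kappa I_\eta,\qquad I_\eta=\int x^\alpha U\operatorname{Re}\frac1\zeta<\infty.\tag{4}$$

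Next,
$$-\frac{\partial_xU}{U}=\beta\operatorname{Re}\frac1{\zeta+\eta}+(2\gamma-\beta)\operatorname{Re}\frac1{\zeta+1}\le\beta\operatorname{Re}\frac1\zeta+\frac{\beta\eta}{|\zeta+\eta|^2}+2\gamma.$$
The contributions of the last two terms are bounded independently of $\eta$, since
$$\int\frac{x^\alpha\eta\,U}{|\zeta+\eta|^2}\le\int\frac{x^\alpha\eta}{|\zeta+\eta|^{\beta+2}}=\int\frac{x^\alpha}{|\zeta+1|^{\beta+2}}<\infty$$
and
$$\int x^\alpha U\le\int x^\alpha|\zeta|^{-\beta}|\zeta+1|^{\beta-2\gamma}<\infty.$$
Hence the right side of the inequality in (4) is at least $(2\kappa-\beta h)I_\eta-C$, with $C$ independent of $\eta$.

As $\eta\downarrow0$, $I_\eta$ increases to $\int x^\beta|\zeta|^{-\beta-2}|\zeta+1|^{\beta-2\gamma}$, which diverges logarithmically at $0$. It remains to choose first $\eta$ and then $\rho$ sufficiently small. ∎

*Proof of Theorem 1.* By (2) and the two propositions, for $0<t<1$,
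$$\|T_t\|\le\Theta(t)\quad\Longleftrightarrow\quad2\kappa(1-t)\le\beta.\tag{5}$$
Minkowski's inequality and Lemma 4 give (1) whenever $\mu$ is carried by the set of such $t$.

This set is all of $(0,1)$ exactly when $2\kappa\le\beta$, that is, when $p\ge(3\alpha+7)/2$. In that case $\sigma<1$, so an atom at $0$ makes both sides of (1) infinite, by Lemma 4. Thus (1) holds for every $\mu$.

If $2\kappa>\beta$, the set is $[t_*,1)$. Let $0<t<t_*$. Suppose that (1) holds for probability measures $\mu_n$ whose supports shrink to $t$. For each polynomial $f$ we have $\Gamma_{\mu_n}f\to T_tf$ uniformly on $\mathbb D$. Also $\int\Theta\,d\mu_n\to\Theta(t)$. Hence $\|T_t\|\le\Theta(t)$, contradicting (5). ∎

## 4. Proof of Theorem 2

We use the standard estimate [9, Theorem 1.7]
$$\int_{\mathbb D}\frac{dA_\alpha(z)}{|1-(1-t)z|^q}\lesssim\begin{cases}t^{\gamma-q},&q>\gamma,\\ \log(e/t),&q=\gamma,\\ 1,&q<\gamma.\end{cases}\tag{6}$$

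Fix an integer $n\ge1$ with $np\ge\kappa$. Write a polynomial as $f=\sum_{j<n}c_jz^j+z^nf_1$. Then $\sum|c_j|+\|f_1\|\lesssim\|f\|$. Since $|z|^{np-\kappa}\le1$, formula (2) and the monotonicity of $L_V$ give
$$\|T_t(z^nf_1)\|\le\Theta(t)\|f_1\|.$$
For $j\ge1$ we have $|T_tz^j|\le t|1-(1-t)z|^{-2}$, so (6) gives $\|T_tz^j\|\lesssim1+\Theta(t)$. Also $T_0z^j=0$ for $j\ge1$.

Since $\mu([0,1))=\Gamma_\mu1(0)\le\|\Gamma_\mu1\|$, these estimates and Lemma 4 yield
$$\|\Gamma_\mu\|\asymp\int\Theta\,d\mu+\|\Gamma_\mu1\|.\tag{7}$$

If $\sigma<1$, then $\|T_t1\|\lesssim\Theta(t)$ by (6). If $\sigma>1$, then $\|\Gamma_\mu1\|\asymp\mu([0,1))$ by (6), and $1+\Theta(t)\asymp(1-t)^{-\sigma}$. This settles these two cases.

Let $\sigma=1$. Put $F(r)=\mu([0,r])$, extended as a constant for $r\ge1$, and $Y(r)=\int(t+r)^{-1}d\mu(t)$. Since $t+|1-z|\le3|1-(1-t)z|$, we have
$$|\Gamma_\mu1(z)|\le3Y(|1-z|).$$
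In the sector $|\arg(1-z)|\le\pi/4$, $|1-z|\le1$, we have $\operatorname{Re}\Gamma_\mu1(z)\ge Y(|1-z|)/\sqrt2$ and $1-|z|^2\asymp|1-z|$. Moreover, $A_\alpha(\{|1-z|<r\})\lesssim r^\gamma=r^p$. A dyadic decomposition about $1$ now gives
$$\|\Gamma_\mu1\|^p\asymp\int_0^1(rY(r))^p\,\frac{dr}r.$$
Finally,
$$\frac{F(r)}2\le rY(r)=\int_0^\infty\frac{F(ru)}{(1+u)^2}\,du,\qquad \int_0^1F(ru)^p\frac{dr}r\le\int_0^1F(r)^p\frac{dr}r+F(1)^p\log^+u.$$
Minkowski's inequality gives $\|\Gamma_\mu1\|\asymp F(1)+\big(\int_0^1F^p\,dr/r\big)^{1/p}$. Insert this in (7), noting that $F(1)\le\int(1-t)^{-1}d\mu$. ∎

*Remark.* We have $\int_0^1F^2\,dr/r\asymp\int\mu([0,t])\log(1/t)\,d\mu(t)$, which recovers the $A^2$ condition of [1]. When $\mu$ has atoms, the half-open intervals used there must be replaced by closed ones, as point masses tending to $0$ show.

## 5. Proof of Theorem 3

In this section $0<\sigma<1$, and $B$ denotes the beta function. Put
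$$\varepsilon=1-\sigma,\qquad\delta=\beta+\sigma=\gamma-\varepsilon,\qquad c=\frac{\sin\pi\sigma}{\pi},\qquad d\nu=c\,\Theta(t)\,dt.$$
Then $\nu$ is a probability measure. We continue to write $h=1/(1-t)$.

As in [2, 3, 5, 12], we average in $t$ before estimating. It suffices to prove
$$\int_0^1J_V(h)\,d\nu\le L_V(0)\qquad(V\in\mathcal V).\tag{8}$$
Indeed, by Lemma 4 we may assume $\int\Theta\,d\mu<\infty$. The functions $g$ and $J_{V_f}(h)$ are monotone in opposite directions. The inequalities of Minkowski, Chebyshev and Jensen then give, for every polynomial $f$,
$$\|\Gamma_\mu f\|\le\frac1c\int_0^1g\,J_{V_f}(h)^{1/p}d\nu\le\Big(\int\Theta\,d\mu\Big)\Big(\int_0^1J_{V_f}(h)\,d\nu\Big)^{1/p}\le\|f\|\int\Theta\,d\mu.$$

Proposition 6 gives (8) when $\kappa\le0$. So assume from now on that
$$\kappa=\gamma(2\sigma-1)/\sigma>0.$$
Then $\frac12<\sigma<1$ and $\kappa<\gamma$.

### 5.1. The averaged weight

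For $x>1$ put $v=1-1/x$. For $a>-1$, Euler's integral gives
$$\begin{aligned}W_a(x):=\int_{\{h<x\}}(x-h)^a\,d\nu&=c\,x^a\int_0^v(v-t)^at^{\sigma-1}(1-t)^{-\sigma-a}\,dt\\&=c\,B(\sigma,a+1)\,x^av^{a+\sigma}\,{}_2F_1(a+\sigma,\sigma;a+\sigma+1;v).\end{aligned}$$
Put $C_0=cB(\sigma,\beta)$, and let $(\cdot)_n$ denote the rising factorial. Euler's transformation yields
$$W_\alpha(x)=C_0\,x^\alpha v^{\delta-1}(1-v)^\varepsilon\sum_{n\ge0}a_nv^n,\qquad a_n=\frac{(\beta)_n}{(\delta)_n}.\tag{9}$$
For $a\ge0$, comparison of power series and the limit $W_a(x)/x^a\to1$ as $x\to\infty$ give
$$W_a(x)=\frac{x^a}{B(a+\sigma,\varepsilon)}\int_0^vu^{a+\sigma-1}(1-u)^{-\sigma}\,du.\tag{10}$$
By Tonelli's theorem,
$$\int_0^1J_V(h)\,d\nu=\int_{x>1}\Big|\frac{\zeta+1}{\zeta-1}\Big|^\kappa W_\alpha(x)\,V.\tag{11}$$

### 5.2. Case (b)

Put $r=(x-1)/(x+1)$, so that $v=2r/(1+r)$. Let $\Omega(r)=W_\alpha(x)/x^\alpha$. By (10), $\Omega(0)=0$ and $\Omega(1)=1$, and $\Omega'(r)/r^{\kappa-1}$ is a positive multiple of
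$$r^{\delta-1-\kappa}(1-r)^{-\sigma}(1+r)^{-\beta}.$$
The logarithmic derivative of this expression, multiplied by $r$, is
$$\frac{\beta+\sigma}2-1-\kappa+\frac12\Big(\sigma x+\frac\beta x\Big)\ge\frac12\big(\sqrt\beta+\sqrt\sigma\big)^2-1-\kappa.$$
Hypothesis (b) says that the right side is nonnegative. So $\Omega$ is a convex function of $r^\kappa$, and hence $\Omega(r)\le r^\kappa$. Since $|(\zeta+1)/(\zeta-1)|\le1/r$, formula (11) gives (8). ∎

### 5.3. A pointwise estimate

Case (a) needs the following lemma. The idea of analytic continuation in the weight parameter is taken from Brevig, Kulikov, Seip and Zlotnikov [4].

**Lemma 8.** *If $V\in\mathcal V$, $0<s<\gamma$ and $\zeta_0\in\Pi$, then*
$$4\pi s\,(\operatorname{Re}\zeta_0)^s\,V(\zeta_0)\le\int x^s\Delta V.$$

*Proof.* By vertical translation and dilation, assume $\zeta_0=1$. For complex $s$, let $M_s(r)$ be the mean over $|z|=r$ of
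$$u_s(z)=|1-z|^{-2s}\,V\Big(\frac{1+z}{1-z}\Big).$$
For real $1<s<\gamma$, integration by parts and a change of variables give
$$\begin{aligned}\int x^s\Delta V=s(s-1)\int x^{s-2}V&=4\pi s(s-1)\int_0^1(1-r^2)^{s-2}M_s(r)\,2r\,dr\\&=4\pi s\Big(V(1)+\int_0^1(1-r^2)^{s-1}M_s'(r)\,dr\Big).\end{aligned}$$

The decay of $V$ implies $|\nabla u_s|\le C(1+|s|)|1-z|^{2\gamma-2\operatorname{Re}s-1}$. For $\operatorname{Re}s<\gamma$ the exponent exceeds $-1$, so $M_s'$ is bounded on $(0,1)$, locally uniformly in $s$. The first and last expressions in the display are therefore holomorphic in the strip $0<\operatorname{Re}s<\gamma$. Since $\gamma>1$, they agree throughout this strip.

For real $s$, the function $u_s$ is log-subharmonic. Hence $M_s'\ge0$, and the lemma follows. ∎

### 5.4. Case (a)

Now $1<\gamma\le4$. Define
$$D=L_V(0)-\int_0^1L_V(h)\,d\nu\ge0,\qquad E=\int_{x>1}\Big(\Big|\frac{\zeta+1}{\zeta-1}\Big|^\kappa-1\Big)W_\alpha(x)\,V.$$
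By (11), inequality (8) is equivalent to $E\le D$.

**Step 1: $D$ controls $V$ pointwise.** Put $G(R)=\int_0^1\min(h,R)\,d\nu$ and $K=c/(\sigma\varepsilon)$. We claim that
$$G(R)\ge K(R-\varepsilon)_+^\sigma\qquad(R\ge0).\tag{12}$$
Since $0<\varepsilon<1/2$, the product formula for the sine and the concavity of the logarithm give
$$\log\frac{\sin\pi\varepsilon}{\pi\varepsilon}\le-\frac{\pi^2\varepsilon^2}{6}\le-2\varepsilon^2\log2\le\varepsilon\log(1-\varepsilon).$$
This says that $K\le\sigma^{-\sigma}$.

For $\varepsilon\le R\le1$, the weighted arithmetic–geometric mean inequality gives
$$K(R-\varepsilon)^\sigma\le\big((R-\varepsilon)/\sigma\big)^\sigma\le R=G(R).$$
For $R\ge1$, formula (10) with $a=1$ gives
$$G(R)=R-W_1(R)=\frac c\sigma\int_0^1(R-w)^\sigma w^{-\sigma}\,dw.$$
The measure $(c/\sigma)w^{-\sigma}dw$ has mass $K$, and $G(1)=1$. Write $R-w=(R-1)+(1-w)$ and apply the reverse Minkowski inequality with exponent $\sigma<1$:
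$$G(R)^{1/\sigma}\ge K^{1/\sigma}(R-1)+1\ge K^{1/\sigma}(R-\varepsilon).$$
This proves (12).

By (3), $D=\int_0^\infty N_V(b)\,\nu(h>b)\,db=\int_0^\infty N_V\,dG$. The function $N_V$ is nonnegative and nonincreasing. The layer-cake formula, (12) and (3) therefore give
$$D\ge\frac c\varepsilon\int_\varepsilon^\infty N_V(b)(b-\varepsilon)^{\sigma-1}\,db=\frac{C_0}{\varepsilon\delta}\int_{x>\varepsilon}(x-\varepsilon)^\delta\Delta V.$$
Apply Lemma 8 to $V(\cdot+\varepsilon)$ with $s=\delta$. For $x>1$ we have $x-\varepsilon=x(\sigma+\varepsilon v)\ge xv^\varepsilon$, so
$$V(x+iy)\le\frac{\varepsilon D}{4\pi C_0}\,x^{-\delta}v^{-\varepsilon\delta}.\tag{13}$$

**Step 2: integration on vertical lines.** Fix $x>1$, and put
$$\ell(y)=\log\Big|\frac{\zeta+1}{\zeta-1}\Big|=\frac12\log\Big(1+\frac{4x}{(x-1)^2+y^2}\Big),\qquad q(s)=\frac1{2\pi}\int_{\mathbb R}\int_0^{\ell(y)}e^{su}\,du\,dy.$$
The function $q$ is log-convex by Hölder's inequality. Direct integration gives
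$$q(0)=1,\qquad q(2)=v^{-1},\qquad q(4)=v^{-3}(1-v+v^2)\le v^{-3}.$$
Since $0<\kappa<4$, it follows that
$$\int_{\mathbb R}\big(e^{\kappa\ell(y)}-1\big)\,dy=2\pi\kappa\,q(\kappa)\le2\pi\kappa\,v^{-k},\qquad k=\max(\kappa/2,\ \kappa-1).$$
Combine this with (9) and (13), and use $dx=x^2\,dv$. The powers of $x$ and $1-v$ cancel, leaving
$$E\le SD,\qquad S=\frac{\kappa\varepsilon}2\sum_{n\ge0}\frac{a_n}{n+m},\qquad m=\sigma\delta-k,\tag{14}$$
provided that $m>0$.

**Step 3: $m>0$ and $S\le1$.** We have $m=\min(m_1,m_2)$, where
$$m_1=\sigma\delta-\frac\kappa2=\gamma\Big(\sigma+\frac1{2\sigma}-1\Big)-\sigma\varepsilon\ge\frac25\gamma-\frac14,$$
$$m_2=\sigma\delta-\kappa+1=1-\sigma\varepsilon+\frac{\gamma\varepsilon^2}\sigma\ge1-\varepsilon+(\gamma+1)\varepsilon^2\ge1-\frac1{4(\gamma+1)}.$$

*Suppose $1<\gamma\le2$.* Then $\kappa<2$, and
$$m=m_1\ge\tfrac25\gamma-\tfrac14\ge\gamma^2/8.$$
By concavity, the last inequality need only be checked at $\gamma=1$ and $\gamma=2$. Since $m\le\delta$ and $a_n-a_{n+1}=\sigma a_n/(n+\delta)$,
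$$\sum_{n\ge0}\frac{a_n}{n+m}\le\frac\delta m\sum_{n\ge0}\frac{a_n}{n+\delta}\le\frac{\delta}{m\sigma}.$$
Also $\kappa\varepsilon/\sigma=\gamma(2\sigma-1)(1-\sigma)/\sigma^2\le\gamma/4$. Hence $S\le\gamma^2/(8m)\le1$.

*Suppose $2\le\gamma\le4$.* The lower bounds for $m_1$ and $m_2$ are concave in $\gamma$. Checking the endpoints shows that both are at least $19\gamma/80$. As $19\gamma/80<1$, we get
$$n+m\ge\frac{19\gamma}{80}(n+1).$$
Since $\beta\le3$, we have $a_n\le(3)_n/(3+\sigma)_n$. Now $(3)_n/(n+1)=\frac12\big((1)_n+(2)_n\big)$, so Gauss's summation formula gives
$$\sum_{n\ge0}\frac{a_n}{n+1}\le\frac{2+\sigma}2\Big(\frac1{1+\sigma}+\frac1\sigma\Big).$$
Consequently,
$$S\le\frac{20}{19}\cdot\frac{(1-\sigma)(4\sigma^2-1)(2+\sigma)}{\sigma^2(1+\sigma)}.$$
The right side is at most $1$ exactly when
$$P(\sigma):=80\sigma^4+99\sigma^3-161\sigma^2-20\sigma+40\ge0.$$
We have $P(2/3)=20/81$ and $|P'(2/3)|=212/27<8$, while $P''\ge215$ on $[1/2,1]$. Taylor's theorem gives
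$$P(\sigma)\ge\frac{20}{81}-\frac{64}{430}>0\qquad(1/2\le\sigma\le1).$$

Thus $m>0$ and $S\le1$ in both cases. By (14), $E\le D$. This proves (8) and completes the proof of Theorem 3. ∎
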